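# A short proof of stability for the charge-exchange model

Claude

*Autonomous unpublished manuscript*

**Abstract.** Schmautz and Zacher proved that the subcritical detailed-balance equilibria of the charge-exchange model on $\mathbb Z$ are stable in the first-moment norm. We give a short, self-contained proof. Instead of the relative entropy of the solution $f$, we differentiate that of $f+\varepsilon\pi$, where $\pi$ is the equilibrium. All series then converge absolutely, and $\log x\le x-1$ bounds the derivative by a constant times $\varepsilon$. The proof gives an explicit square-root modulus of stability and extends to the critical equilibria.

## 1. Introduction

### Setting

Let $w_k=1+|k|$ for $k\in\mathbb Z$. Let $X=\ell_{1,1}(\mathbb Z)$ be the Banach space of real sequences with $\|f\|=\sum_k w_k|f_k|<\infty$, and let $\mathscr P$ be the set of probability vectors in $X$. Writing $\mathbf e_k$ for the unit vectors, the charge-exchange equation of [SZ] is

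$$
\dot f=Q(f),\qquad Q(f)=\sum_{k,l\in\mathbb Z}K(k,l)f_kf_l\,(\mathbf e_{k-1}+\mathbf e_{l+1}-\mathbf e_k-\mathbf e_l). \tag{1}
$$

Here $K(k,l)$ is the rate at which a particle of charge $k$ passes one unit of charge to a particle of charge $l$. A positive sequence $p$ satisfies *detailed balance* if

$$
K(k,l)\,p_kp_l=K(l+1,k-1)\,p_{l+1}p_{k-1}\qquad(k,l\in\mathbb Z). \tag{2}
$$

The stability theorem of [SZ] has the following hypotheses.

- **(B)** $0\le K(k,l)\le C_K$ for all $k,l$.
- **(P)** $K(k,l)>0$ for all $k,l$.
- **(DB)** Some positive sequence satisfies (2).
- **(E)** The limits
$$\Lambda_+=\lim_{j\to\infty}\frac{K(j,0)}{K(1,j-1)},\qquad \Lambda_-=\lim_{j\to-\infty}\frac{K(0,j)}{K(j+1,-1)}$$
exist in $(0,\infty)$, and $\phi_-:=(\kappa\Lambda_-)^{-1}<\phi_+:=\kappa\Lambda_+$, where $\kappa=\sqrt{K(1,-1)/K(0,0)}$.

We have included in (E) the assumption $\Lambda_\pm<\infty$, which [SZ, Theorem 7.3] lists separately. Define $\psi$ by $\psi_0=1$ and

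$$
\frac{\psi_k}{\psi_{k-1}}=\frac{K(1,k-1)}{\kappa\,K(k,0)}\quad(k\ge1),\qquad
\frac{\psi_k}{\psi_{k-1}}=\frac{\kappa\,K(0,k-1)}{K(k,-1)}\quad(k\le0). \tag{3}
$$

If $\phi>0$ and $Z(\phi)=\sum_k\psi_k\phi^k$ is finite, put $\pi^\phi_k=\psi_k\phi^k/Z(\phi)$. These are the equilibria called $f_\phi$ in [SZ].

**Theorem 1.** *Assume (B), (P), (DB), (E), and let $\phi_-<\phi<\phi_+$. Then $\pi^\phi$ is an equilibrium in $\mathscr P$. For every $f(0)\in\mathscr P$, equation (1) has a unique solution $f\in C^1([0,\infty);X)$. It stays in $\mathscr P$ and satisfies*

$$
\sup_{t\ge0}\|f(t)-\pi^\phi\|\le C\max\{\sqrt\delta,\delta\},\qquad \delta=\|f(0)-\pi^\phi\|, \tag{4}
$$

*where $C$ depends only on $K$ and $\phi$. In particular, $\pi^\phi$ is Lyapunov stable in $\mathscr P$, and every orbit in $\mathscr P$ is bounded.*

### Previous results

Global well-posedness, boundedness of orbits and stability are due to Schmautz and Zacher [SZ, Theorem 2.7, Corollary 6.11, Theorem 7.3]. Their stability theorem gives no modulus. Their proof, the only one I know, uses:

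1. Volkmann's invariance theorem, for nonnegativity, and a further argument for strict positivity;
2. finite truncations of (1), whose convergence is proved with the de la Vallée-Poussin lemma;
3. an entropy identity for the truncations, passed to the limit by lower semicontinuity;
4. continuity of the entropy in $X$, through a lemma of Ball, Carr and Penrose [BCP];
5. the weighted Csiszár–Kullback–Pinsker inequality of Bolley and Villani [BV].

This follows the approach of [BCP] for the Becker–Döring equations and of Schlichting [S] for exchange-driven growth. For related systems with unbounded rates, one can instead truncate the entropy sum and estimate the remainders, as in Cañizo [C].

### What is new

The main contribution is a simpler proof. One computation with the shifted density $f+\varepsilon\pi$ replaces strict positivity, truncation and semicontinuity. Two scalar inequalities replace items 4 and 5. Apart from elementary analysis, we use only the Picard–Lindelöf theorem and Gronwall's inequality. No result of the cited papers is used.

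The explicit estimate (4) is also new. Section 5, which is not needed for Theorem 1, proves stability of the critical equilibria as well.

The individual tools are classical. Relative entropy is the Lyapunov function in all the works on dynamics cited above. Bounding its derivative by a tangent-line inequality is standard in mass-action kinetics [HJ]. Regularising a logarithm by adding a small positive function is familiar from the Boltzmann equation; see for example [L]. Step 3 below is the usual convex-duality proof of an inequality of Bolley–Villani type. Our observation is that if the added function is a multiple of the equilibrium, detailed balance controls the whole regularisation error.

## 2. The flow

Assume (B). Since $w_{k\pm1}\le2w_k$, the bracket in (1) has norm at most $3(w_k+w_l)$. So the series converges absolutely in $X$, and

$$
\|Q(f)\|\le 6C_K\,\|f\|\sum_k|f_k|. \tag{5}
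$$

For the same reason $Q$ is the diagonal of a bounded bilinear map on $X$, hence Lipschitz on bounded sets. A sequence $a$ with $|a_k|=O(w_k)$ defines a bounded linear functional on $X$. For every such $a$,

$$
\sum_k a_kQ(f)_k=\sum_{k,l}K(k,l)f_kf_l\,(a_{k-1}+a_{l+1}-a_k-a_l), \tag{6}
$$

and both sides converge absolutely.

**Lemma 2.** *Assume (B). For every nonnegative $f(0)\in X$, equation (1) has a unique solution $f\in C^1([0,\infty);X)$. It is nonnegative and conserves the mass $\sum_kf_k$ and the charge $\sum_kkf_k$.*

*Proof.* Let $f^+$ denote the coordinatewise positive part. The map $f\mapsto Q(f^+)$ is Lipschitz on bounded sets. By Picard–Lindelöf, $\dot f=Q(f^+)$ has a maximal solution with the given initial value, which is global unless its norm blows up in finite time.

Every negative term in $Q(f^+)_k$ contains the factor $f_k^+$. Thus $\dot f_k\ge0$ whenever $f_k\le0$, so no coordinate becomes negative, and $f$ solves (1). Taking $a_k=1$ and $a_k=k$ in (6) gives the conservation laws. If $m$ is the mass, then (5) and Gronwall's inequality give $\|f(t)\|\le e^{6C_Kmt}\|f(0)\|$, so the solution is global. It is unique because $Q$ is locally Lipschitz. ∎

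## 3. The main estimate

**Proposition 3.** *Assume (B), and let $\pi\in\mathscr P$ be positive and satisfy (2). Suppose that a constant $A$ and weights $b_k\ge0$ satisfy*

$$
\log(e/\pi_k)\le Aw_k\quad(k\in\mathbb Z),\qquad M:=\sum_k\pi_ke^{b_k}<\infty. \tag{7}
$$

*Let $f$ solve (1) with $f(0)\in\mathscr P$, and put $\delta=\|f(0)-\pi\|$. Then*

$$
\sum_kb_k|f_k(t)-\pi_k|\le(A+M)\max\{\sqrt\delta,\delta\}\qquad\text{for all }t\ge0.
$$

*Proof.* For $x>0$ let $\Psi(x)=x\log x-x+1=\int_1^x\log y\,dy\ge0$. Fix $\varepsilon\in(0,1]$ and set

$$
g=f+\varepsilon\pi,\qquad v_k=\frac{g_k}{\pi_k},\qquad H(t)=\sum_k\pi_k\Psi(v_k(t)).
$$

By Lemma 2, $0\le f_k\le1$. Hence

$$
\varepsilon\le v_k\le e/\pi_k. \tag{8}
$$

**Step 1: the norm bounds the entropy.** We have $\Psi(x)\le1-x$ for $x\le1$, and $\Psi(x)\le(x-1)\log x$ for $x\ge1$. So (8) and (7) give

$$
H\le\sum_k|g_k-\pi_k|\log(e/\pi_k)\le A\|g-\pi\|. \tag{9}
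$$

In particular, $H$ is finite.

**Step 2: the entropy grows at rate at most $3C_K\varepsilon$.** By (8) and (7), $|\log v_k|\le(A+|\log\varepsilon|)w_k$. Thus $a_k=\log v_k$ is admissible in (6). Also, $\sum_k|Q(f)_k\log v_k|$ is bounded on compact time intervals, since $\|Q(f)\|$ is. We may therefore integrate $\frac{d}{dt}\pi_k\Psi(v_k)=Q(f)_k\log v_k$ and sum over $k$, obtaining

$$
H(t)-H(0)=\int_0^t\sum_{k,l}K(k,l)f_kf_l\log\frac{v_{k-1}v_{l+1}}{v_kv_l}\,d\tau .
$$

Using $\log x\le x-1$ and $f_k/v_k\le\pi_k$, and then (2), we get

$$
\begin{aligned}
K(k,l)f_kf_l\log\frac{v_{k-1}v_{l+1}}{v_kv_l}
&\le K(k,l)\,\pi_k\pi_l\,v_{k-1}v_{l+1}-K(k,l)f_kf_l\\
&=K(l+1,k-1)\,g_{l+1}g_{k-1}-K(k,l)f_kf_l .
\end{aligned}
$$

Sum over $k,l$, and rename $(l+1,k-1)$ as $(k,l)$ in the first term. Since $g\ge f\ge0$, with masses $1+\varepsilon$ and $1$, the integrand is at most

$$
\sum_{k,l}K(k,l)(g_kg_l-f_kf_l)\le C_K\big((1+\varepsilon)^2-1\big)\le3C_K\varepsilon .
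$$

Therefore

$$
H(t)\le H(0)+3C_K\varepsilon t. \tag{10}
$$

**Step 3: the entropy bounds the weighted distance.** For $x>0$ and $s\in\mathbb R$,

$$
s(x-1)\le\Psi(x)+(e^s-1-s),
$$

because the right side minus the left side equals $e^s\Psi(xe^{-s})$. Let $\theta\in(0,1]$. Take $x=v_k$ and $s=\pm\theta b_k$, with the sign of $v_k-1$. The exponential series shows that $e^s-1-s\le\theta^2e^{b_k}$. Multiplying by $\pi_k$ and summing gives

$$
\theta\sum_kb_k|g_k-\pi_k|\le H+M\theta^2. \tag{11}
$$

**Conclusion.** Combining (11), (10) and (9),

$$
\theta\sum_kb_k|g_k(t)-\pi_k|\le A\|g(0)-\pi\|+3C_K\varepsilon t+M\theta^2 .
$$

Fix $t$ and $\theta$, and let $\varepsilon\to0$. Since $g-f=\varepsilon\pi$, and both $\|\pi\|$ and $\sum_kb_k\pi_k\le M$ are finite, we obtain

$$
\sum_kb_k|f_k(t)-\pi_k|\le A\delta/\theta+M\theta .
$$

Choose $\theta=\min\{1,\sqrt\delta\}$ if $\delta>0$, and let $\theta\to0$ if $\delta=0$. ∎

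## 4. Proof of Theorem 1

Lemma 2 provides the solution. It remains to check that Proposition 3 applies to $\pi=\pi^\phi$ with $b_k=\alpha w_k$ for some $\alpha>0$.

**Tails.** By (3) and (E),

$$
\frac{\psi_k\phi^k}{\psi_{k-1}\phi^{k-1}}\longrightarrow\frac{\phi}{\phi_\pm}\in(0,\infty)\qquad\text{as }k\to\pm\infty. \tag{12}
$$

Since $\phi/\phi_+<1<\phi/\phi_-$, the sequence $\psi_k\phi^k$ decays exponentially in both directions. Hence $\pi\in\mathscr P$, and $M=\sum_k\pi_ke^{\alpha w_k}$ is finite for small $\alpha>0$. By (12), the increments $\log\pi_k-\log\pi_{k-1}$ are bounded, so $\log(e/\pi_k)\le Aw_k$ for some $A$. This proves (7).

**Detailed balance.** In terms of the ratios $r_k=p_k/p_{k-1}$, condition (2) reads

$$
K(k,l)\,r_k=K(l+1,k-1)\,r_{l+1}. \tag{13}
$$

Let $p$ be the sequence given by (DB). Taking $l=0$ and $l=-1$ gives

$$
r_k=r_1\frac{K(1,k-1)}{K(k,0)}=r_0\frac{K(0,k-1)}{K(k,-1)} .
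$$

The first equality at $k=0$ says $r_0=\kappa^2r_1$. Comparing with (3), we find $r_k=\kappa r_1\,\psi_k/\psi_{k-1}$ for all $k$. The ratios $\pi_k/\pi_{k-1}$ are therefore a fixed multiple of $r_k$, so they also satisfy (13). Thus $\pi$ satisfies (2). Moreover $Q(\pi)=0$, because the terms $(k,l)$ and $(l+1,k-1)$ in (1) cancel.

Proposition 3 now gives (4) with $C=(A+M)/\alpha$. ∎

## 5. The critical equilibria

Remark 7.4 of [SZ] states that $\pi^{\phi_\pm}$, when it belongs to $\mathscr P$, is stable by the same argument as in the subcritical case. That argument needs $\sum_k\pi_ke^{\alpha w_k}<\infty$ for some $\alpha>0$. At an endpoint this fails, since one of the limits in (12) equals $1$. The statement is nevertheless true: entropy controls one tail, and conservation of charge controls the other.

**Theorem 4.** *Assume (B), (P), (DB), (E). Let $\phi\in\{\phi_-,\phi_+\}$, and suppose $\sum_kw_k\psi_k\phi^k<\infty$. Then $\pi=\pi^\phi$ is a Lyapunov stable equilibrium in $\mathscr P$.*

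*Proof.* Let $\phi=\phi_+$. As in Section 4, $\pi$ is an equilibrium satisfying (2) and the first condition in (7). By (12), it decays exponentially as $k\to-\infty$. The weight $w_k-k$ equals $1$ for $k\ge0$ and $1+2|k|$ for $k<0$. Hence $b_k=\alpha(w_k-k)$ satisfies (7) for small $\alpha>0$.

Put $d=f(t)-\pi$ and $\delta=\|f(0)-\pi\|$. Proposition 3 gives

$$
\sum_k(w_k-k)|d_k|\le\eta:=\alpha^{-1}(A+M)\max\{\sqrt\delta,\delta\}.
$$

Conservation of charge gives $|\sum_kkd_k|\le\delta$, so $\sum_kw_kd_k\le\eta+\delta$. Since $f_k\ge0$ and $w_k-k\ge1$, the negative part of $d_k$ satisfies $d_k^-\le\min\{\pi_k,\eta\}$. Writing $|d_k|=d_k+2d_k^-$, as in Scheffé's lemma, we obtain

$$
\sup_{t\ge0}\|f(t)-\pi\|\le\eta+\delta+2\sum_kw_k\min\{\pi_k,\eta\}.
$$

The right side tends to $0$ as $\delta\to0$, by dominated convergence. For $\phi=\phi_-$, use $w_k+k$ in place of $w_k-k$. ∎

## References

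[BCP] J. M. Ball, J. Carr and O. Penrose, *The Becker–Döring cluster equations: basic properties and asymptotic behaviour of solutions*, Comm. Math. Phys. 104 (1986), 657–692.

[BV] F. Bolley and C. Villani, *Weighted Csiszár–Kullback–Pinsker inequalities and applications to transportation inequalities*, Ann. Fac. Sci. Toulouse Math. (6) 14 (2005), 331–352.

[C] J. A. Cañizo, *Convergence to equilibrium for the discrete coagulation-fragmentation equations with detailed balance*, J. Stat. Phys. 129 (2007), 1–26; arXiv:math-ph/0702090.

[HJ] F. Horn and R. Jackson, *General mass action kinetics*, Arch. Rational Mech. Anal. 47 (1972), 81–116.

[L] X. Lu, *Conservation of energy, entropy identity, and local stability for the spatially homogeneous Boltzmann equation*, J. Stat. Phys. 96 (1999), 765–796.

[S] A. Schlichting, *The exchange-driven growth model: basic properties and longtime behavior*, J. Nonlinear Sci. 30 (2020), 793–830; arXiv:1811.05954.

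[SZ] A. Schmautz and R. Zacher, *Particle dynamics driven by charge exchange*, arXiv:2604.19603 (2026).
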